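\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\mpl}{m_{\rm Pl}}
\newcommand{\LRR}{\Lambda_{\rm RR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hk}{\hat k}

\begin{document}

\title{\bf Dark energy and the mass of the conformal mode\\ from the topological susceptibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been conjectured that dimensional transmutation generates a mass for the conformal mode of the metric, described by a term $\LRR^4R\Box^{-2}R$, and that this is the origin of dark energy. We construct a local theory in which this term can be derived. The conformal mode is read from constrained spinors and acts as the vacuum angle $\theta=\kappa\sigma$ of a hidden Yang-Mills theory. Treating the metric semiclassically, we obtain a representation of the $R^2$ form factor that is exact in the gauge coupling. It runs logarithmically in the ultraviolet and has a double pole in the infrared, with $\LRR^4=\kappa^2\chi/72$, where $\chi$ is the topological susceptibility. The graviton stays massless, and a symmetry protects the result to all orders of perturbation theory. The non-linear theory is also determined. It gives the dark energy density in closed form, has no short-wavelength instability at linear order, and satisfies the Lunar Laser Ranging bound. Of the two standard non-linear completions, the RR model violates this bound, and we prove that the RT model has no action. Our constrained fields have an indefinite norm. We show that this is unavoidable for any matter sector that generates the term.
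\end{abstract}

\section{Introduction}

A gauge symmetry forbids a local mass term, but it allows a non-local one to appear in the quantum effective action. In gravity the best-studied example is a mass for the conformal mode. To second order around flat space it reads
\begin{equation}\label{RR}
\Gamma=\int d^4x\sqrt{-g}\left[\frac{\mpl^2}{2}R-\LRR^4\,R\frac{1}{\Box^2}R\right],\qquad \LRR^4=\frac{1}{12}m^2\mpl^2 .
\end{equation}
Taken as an exact action, eq.~(\ref{RR}) is the RR model \cite{MM}. The RT model \cite{RT},
\begin{equation}\label{RT}
G_{\mu\nu}-\frac{m^2}{3}\left(g_{\mu\nu}\Box^{-1}R\right)^{\rm T}=8\pi G\,T_{\mu\nu},
\end{equation}
where T denotes the transverse part, has the same linearization. For $m\sim H_0$ both models accelerate the universe without a cosmological constant; see \cite{review} for a review and \cite{Amendola} for a recent comparison with data.

Maggiore \cite{M15} proposed that $\LRR\sim$ meV arises by dimensional transmutation. In his scenario the coefficient $a_2$ of $R^2$ runs like an asymptotically free coupling, and turns into $\LRR^4/\Box^2$ at strong coupling. The proposal rested on analogies with the gluon propagator and with the Berezinsky-Kosterlitz-Thouless transition. It did not determine the power of $\Box$, the sign, the Weyl-squared form factor or the non-linear terms.

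As far as we know, a derivation is still missing. Perturbative loops of massive particles do not give the term \cite{M16}. A fit to volume fluctuations in causal dynamical triangulations suggests its presence \cite{KS}. The closest attempt from a local action is that of Narain and Li \cite{NL}. Their argument, which they describe as heuristic, gives an operator in which $\Box$ is shifted by the mass of an ultralight scalar. Meanwhile the requirements have become tighter. A similar term for the Weyl tensor destabilizes cosmological perturbations \cite{Weyl}. The RR model has a time-dependent Newton constant and is excluded by Lunar Laser Ranging (LLR) \cite{Barreira,LLR}. The RT model survives, but no action for it has been found.

In this paper we give a local theory, with no dimensionful parameter besides $\mpl$, that generates the term in eq.~(\ref{RR}) and meets these requirements. The strong dynamics is that of a hidden Yang-Mills (YM) theory rather than of graviton loops, which is what makes the computation possible. The result,
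\begin{equation}\label{WV}
m^2=\frac{\kappa^2\chi}{6\mpl^2},
\end{equation}
with $\kappa$ a dimensionless coupling, is a gravitational version of the Witten-Veneziano formula \cite{WV}.

Several ingredients are borrowed. Dark energy from a $\theta$-dependent vacuum energy is familiar from axion quintessence \cite{Frieman}, and the topological susceptibility was related to dark energy in a different way in \cite{UZ}. A conformal factor was defined covariantly through a scalar wave equation in \cite{FV}. Multipliers accompanied by fields of opposite statistics go back to \cite{PS}, and were used to localize the gluon mass term in \cite{Capri}. Our contribution is their combination with a spinorial definition of the conformal mode, and the results that follow from it.

In sect.~\ref{sect:local} we show what positivity forbids and define the theory. We compute the form factor in sect.~\ref{sect:IR} and establish its radiative stability in sect.~\ref{sect:nat}. Section~\ref{sect:cosmo} treats cosmology and the LLR bound, with the perturbation theory given in the appendix. In sect.~\ref{sect:RT} we prove that eq.~(\ref{RT}) is not variational, and we conclude in sect.~\ref{sect:concl}.

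\section{A local theory for the conformal mode}\label{sect:local}

\subsection{Notation and conventions}

We use the signature $(-,+,+,+)$, the curvature conventions of \cite{M15}, and $\mpl^2=1/(8\pi G)$. Around flat space $-\Box\to k^2={\bf k}^2-\omega^2$. With the cosmological constant renormalized to zero, the general covariant effective action is, to second order in $h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$,
\begin{equation}\label{ff}
\Gamma=\int d^4x\sqrt{-g}\left[\frac{\mpl^2}{2}R-C_{\mu\nu\rho\sigma}\,a_1(k^2)\,C^{\mu\nu\rho\sigma}-R\,a_2(k^2)\,R\right].
\end{equation}
The conjecture is that $k^4a_2\to\LRR^4>0$ as $k^2\to0$.

For two-component spinors we set $\tau^a=(1,\tau^i)$ and $\bar\tau^a=(-1,\tau^i)$, with $\tau^i$ the Pauli matrices. The operators $D=\tau^\mu\nabla_\mu$ and $\bar D=\bar\tau^\mu\nabla_\mu$ obey the Lichnerowicz identity $\bar DD=\Box-R/4$.

\subsection{An obstruction from positivity}\label{sect:nogo}

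Consider any covariant quantum field theory on a background metric, at any coupling. Suppose that in flat space it has a Poincar\'e-invariant vacuum, positive energy and positive norm. We claim that its contribution to eq.~(\ref{ff}) satisfies
\begin{equation}\label{nogo}
\lim_{k^2\to0^+}k^4a_2(k^2)=0 .
\end{equation}

Take $h_{\mu\nu}=2f_1\eta_{\mu\nu}+2f_2\delta^0_\mu\delta^0_\nu$ at fixed ${\bf k}\neq0$, and write the quadratic action as $\frac12f_A^*\Pi_{AB}f_B$. The sources $f_1$ and $f_2$ couple to the Hermitian operators $T^\mu_\mu$ and $T^{00}$. The spectral representation gives, for any $s_0>0$,
\begin{equation}
\Pi_{AB}=\int_{[0,s_0]}\frac{d\mu_{AB}(s)}{s+k^2}+(\text{regular at }k^2=0),
\end{equation}
where $\mu_{AB}$ is a finite, positive semidefinite matrix of measures. Contact terms and subtractions belong to the regular part. By dominated convergence $k^2\Pi_{AB}\to Z_{AB}\equiv\mu_{AB}(\{0\})$, which is finite and positive semidefinite.

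On the other hand $R=6k^2f_1-2{\bf k}^2f_2$, and $f_1$ drops out of the Weyl tensor. Up to polynomials, eq.~(\ref{ff}) gives
\begin{equation}
\Pi_{11}=-72\,k^4a_2,\qquad \Pi_{12}=24\,{\bf k}^2k^2a_2 .
\end{equation}
The second relation shows that $k^4a_2$ has the finite limit $Z_{12}/(24{\bf k}^2)$. The first then gives $Z_{11}=0$. Since $|Z_{12}|^2\le Z_{11}Z_{22}$, eq.~(\ref{nogo}) follows.\footnote{Spectral positivity was applied to large-distance modifications of the graviton propagator in \cite{Dvali}.}

This extends the conclusion of \cite{M16} beyond perturbation theory. We used positivity only below $s_0$, so massive ghosts would not help. A matter sector that generates eq.~(\ref{RR}) must contain gapless states of non-positive norm. We will supply them through fields that, on a given metric, do not fluctuate.

\subsection{The conformal mode from a pair of spinors}

Let $\psi$ be a complex $2\times2$ matrix whose columns are two commuting Weyl spinors. Its determinant is a Lorentz scalar. We impose the massless Dirac equation and define, where $\det\psi\ne0$,
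\begin{equation}\label{sigma}
D\psi=0,\qquad \sigma\equiv-\frac13\ln|\det\psi| .
\end{equation}
The equation is linear and symmetric hyperbolic. Once initial data are fixed, $\sigma$ is a covariant and causal functional $\sigma[g]$. For a metric that is flat in the past we take $\psi=1$ there.

Under $g_{\mu\nu}\to e^{2w}g_{\mu\nu}$ solutions transform as $\psi\to e^{-3w/2}\psi$, so $\sigma\to\sigma+w$. In particular $\sigma[e^{2w}\eta]=w$ exactly, and $\sigma[g]$ extends the conformal factor to general metrics.

Let $K_\mu=(\nabla_\mu\psi)\psi^{-1}$. Then $\nabla_\mu\ln\det\psi=\tr K_\mu$. Taking the divergence and using $\Box\psi=R\psi/4$, we find
\begin{equation}
\Box\sigma=-\frac{R}{6}+\frac13\re\tr K_\mu K^\mu .
\end{equation}
Around flat space $K_\mu={\cal O}(h)$. Hence, for an arbitrary perturbation,
\begin{equation}\label{lin}
\sigma=-\frac16\,\Box^{-1}R+{\cal O}(h^2).
\end{equation}

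\subsection{The action}

To the usual action for gravity and matter, including local curvature-squared terms, we add
\begin{equation}\label{S}
S_{\rm hid}=\int d^4x\sqrt{-g}\left[\re\tr\big(\lambda D\psi+\tilde\lambda D\tilde\psi\big)-\frac{1}{4g_s^2}F^a_{\mu\nu}F^{a\mu\nu}+\kappa\,\sigma(\psi)\,q\right].
\end{equation}
Here $F^a_{\mu\nu}$ is the field strength of a hidden $SU(N)$, and $q=F^a_{\mu\nu}\tilde F^{a\mu\nu}/(32\pi^2)$ is its topological charge density. The matrix $\lambda$ is a Lagrange multiplier, and $(\tilde\lambda,\tilde\psi)$ is an anticommuting copy of $(\lambda,\psi)$. With $\psi$ of dimension zero and $\lambda$ of dimension three, all couplings are dimensionless. A bare vacuum angle can be absorbed in the normalization of $\psi$. The last term violates parity, which we do not impose.

On a given metric the spinor integrals can be done exactly. The integral over $\lambda$ gives $\delta(D\psi)$. The integral over $\psi$ then sets $\sigma=\sigma[g]$ and leaves a factor $|{\rm Det}\,D|^{-2}$, which the anticommuting copy cancels. Therefore
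\begin{equation}\label{exact}
\Gamma_{\rm hid}[g]=W_{\rm YM}\big[g,\ \theta=\kappa\sigma[g]\big],
\end{equation}
where $W_{\rm YM}[g,\theta]$ is the generating functional of ordinary YM theory with a space-time dependent vacuum angle.

\section{Infrared dynamics of the form factor}\label{sect:IR}

We need three standard non-perturbative properties of pure YM theory.
\begin{enumerate}
\item It has a mass gap $M_G$, of the order of the scale $\Lambda\sim\mu\exp[-8\pi^2/(b_0g_s^2(\mu))]$, where $b_0=11N/3$.
\item Parity is unbroken at $\theta=0$, where the vacuum energy density $E(\theta)$ has its minimum \cite{VW}.
\item The topological susceptibility $\chi=E''(0)$ is non-zero, and hence positive.
\end{enumerate}
The first and third are known from lattice computations, and we take them as input. As in \cite{M15}, we renormalize the cosmological constant to zero, so that $E(0)=0$.

Let us expand eq.~(\ref{exact}) to second order. By parity $\langle q\rangle=0$, so the ${\cal O}(h^2)$ part of $\sigma$ does not enter. There is no mixing between $\theta$ and $h_{\mu\nu}$, because no pseudoscalar is linear in $h_{\mu\nu}$. Thus
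\begin{equation}\label{W2}
W_{\rm YM}[g,\theta]=W_{\rm YM}[g,0]-\frac12\int d^4x\;\theta\,\chi(k^2)\,\theta+\dots
\end{equation}
The kernel is the two-point function of $q$. It has the dispersive representation
\begin{equation}\label{chik}
\chi(k^2)=\chi+\chi_1k^2+\chi_2k^4-k^4\int_{M_G^2}^\infty\frac{ds\,\rho_q(s)}{s^2(s+k^2)} ,
\end{equation}
with $\rho_q\geq0$ and subtraction constants $\chi_1$, $\chi_2$. Convergence is checked below.

Because of the gap, $W_{\rm YM}[g,0]$ has a local derivative expansion. By covariance, its terms with zero and two derivatives only renormalize the cosmological and Newton constants. The remainder gives form factors that are analytic at $k^2=0$. To find its contribution to $a_2$, take $h_{\mu\nu}=2f\eta_{\mu\nu}$, so that $f=R/(6k^2)$ couples to $T^\mu_\mu$. The remainder then has the form of the last two terms in eq.~(\ref{chik}), with the spectral density $\rho_T$ of the trace.

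Finally, eq.~(\ref{lin}) gives $\theta=\kappa R/(6k^2)$. Inserting this in eq.~(\ref{W2}) and comparing with eq.~(\ref{ff}), we obtain our main result,
\begin{equation}\label{main}
\boxed{\;a_2(k^2)=\frac{\kappa^2\chi}{72\,k^4}+\frac{\kappa^2\chi_1}{72\,k^2}+a_2^\infty-\frac{1}{72}\int_{M_G^2}^\infty ds\,\frac{\kappa^2\rho_q(s)+\rho_T(s)}{s^2(s+k^2)}\;}
\end{equation}
The constant $a_2^\infty$ includes the local $R^2$ coupling, and loops of visible matter add to it as usual. Equation~(\ref{main}) is exact in $g_s$ and $\kappa$.

Consider first the ultraviolet. For canonically normalized gluons, $F^2$ and $F\tilde F$ create two gluons of equal helicity with an amplitude of modulus $2s$. Both therefore have spectral density $(N^2-1)s^2/(4\pi^2)$. In this normalization $q=g_s^2F\tilde F/(32\pi^2)$ and $T^\mu_\mu\simeq-b_0g_s^2F^2/(32\pi^2)$, so
\begin{equation}
\rho_q\simeq\frac{\rho_T}{b_0^2}\simeq\frac{(N^2-1)\,g_s^4(s)\,s^2}{(4\pi)^6},\qquad s\gg\Lambda^2 .
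\end{equation}
Asymptotic freedom gives $\int_{k^2}^\infty g_s^4\,ds/s\simeq(4\pi)^2g_s^2(k^2)/b_0$. The dispersive integrals thus converge, and to leading logarithmic accuracy
\begin{equation}\label{UV}
a_2(k^2)\simeq a_2^\infty-\frac{(N^2-1)(\kappa^2+b_0^2)}{72\,(4\pi)^4\,b_0}\;g_s^2(k^2),\qquad k^2\gg\Lambda^2 .
\end{equation}
The running part of $a_2$ is proportional to an asymptotically free coupling, as was assumed in \cite{M15}, although with a negative coefficient.

In the infrared the integral in eq.~(\ref{main}) is analytic, and
\begin{equation}\label{IR}
a_2(k^2)\to\frac{\LRR^4}{k^4},\qquad \LRR^4=\frac{\kappa^2\chi}{72},
\end{equation}
which is equivalent to eq.~(\ref{WV}). The power is exactly $\Box^{-2}$. The sign is the one needed in eq.~(\ref{RR}), because $\theta=0$ minimizes the vacuum energy. The contribution to $a_1$ comes only from $W_{\rm YM}[g,0]$ and is regular at $k^2=0$, so the Weyl-squared term excluded in \cite{Weyl} is absent. The simple pole in eq.~(\ref{main}) is of the same order in derivatives as the Einstein-Hilbert term, and is smaller by a factor $\kappa^2\chi_1/\mpl^2$. For $a_2^\infty<0$, eq.~(\ref{main}) also realizes the flow from the Starobinsky action to eq.~(\ref{RR}) envisaged in \cite{M15}.

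The coefficient can be evaluated. For $SU(3)$, lattice computations give $r_0^4\chi=0.0544(18)$ \cite{Ce} and $r_0\Lambda_{\overline{\rm MS}}\simeq0.62$ \cite{FLAG}, where $r_0$ is the Sommer scale. Hence
\begin{equation}
\LRR\simeq0.27\,|\kappa|^{1/2}\,\Lambda_{\overline{\rm MS}} .
\end{equation}

\section{Naturalness of the scale and of the pole}\label{sect:nat}

Logarithmic running makes $\Lambda\sim$ meV natural, but more is needed. The behavior $1/k^4$ must persist down to $k\sim H_0$, thirty orders of magnitude below $\Lambda$. A radiative mass for the fields that produce the pole would remove it, and a radiative potential for $\sigma$ would overwhelm its residue. We now show that neither can arise.

The action (\ref{S}) has a global $GL(2,\mathbb C)$ transformation
\begin{equation}\label{GL}
\psi\to\psi B,\qquad \lambda\to B^{-1}\lambda,
\end{equation}
acting in the same way on $(\tilde\psi,\tilde\lambda)$. The Jacobians of the two copies cancel. The only effect is to shift $\theta$ by the constant $-(\kappa/3)\ln|\det B|$. Since $q$ is a total derivative, eq.~(\ref{GL}) is a symmetry to all orders of perturbation theory. This includes loops of heavy particles, and loops of gravitons in the sense of effective field theory.

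Consider the local terms that such loops can generate for the metric and the spinors. The group acts simply transitively on invertible matrices $\psi$. Invariants are therefore built from
\begin{equation}
K_\mu,\qquad \psi\lambda,\qquad \psi\tilde\lambda,\qquad \tilde\psi\psi^{-1},
\end{equation}
their complex conjugates, the curvature, and covariant derivatives. Define the weight of a term as its number of derivatives plus its number of multipliers.

At weight zero only a constant is allowed, since ghost number pairs each $\tilde\psi$ with a $\tilde\lambda$. There are no scalars of odd weight, because each unit of weight brings an odd number of dotted spinor indices. In particular $\psi\lambda$ is a vector, so there is no mass term. Apart from the cosmological constant, corrections thus begin at weight two, which is the weight of $\mpl^2R$ and of $\lambda D\psi$.

All terms of weight two scale in the same way when we rescale the coordinates and assign $\lambda$ the scaling of a derivative. Eliminating the spinors from them gives a quadratic action for $h_{\mu\nu}$ that is homogeneous of degree two in $k$. They can contribute to the $1/k^2$ terms of $a_1$ and $a_2$, but they contain no mass and cannot produce a $1/k^4$ term. For heavy physics at a scale $M\ll\mpl$, power counting gives them a relative size at most of order $M^2/\mpl^2$. They rescale eq.~(\ref{lin}) by the same relative amount, and we neglect them below.

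It follows that $m^2$ receives no additive perturbative correction. Non-perturbative YM effects break eq.~(\ref{GL}) only to a subgroup containing all $B$ with $|\det B|=1$. The only new invariant of weight zero is $\sigma$. This explains why the conformal mode acquires a mass while the graviton does not.\footnote{As for an axion, we assume that non-perturbative quantum gravity does not break the symmetry appreciably. The use of spinors matters. A scalar constraint $\lambda(\Box U+R)$ with $\theta=\kappa U/6$ also gives eq.~(\ref{main}). However, the shift symmetry of $U$ allows the terms $\lambda$ and $\lambda^2$, and the coupling $\lambda R$ reproduces the varying Newton constant of the RR model.}

\section{Conformal mode dynamics in cosmology}\label{sect:cosmo}

\subsection{The non-linear equations}

Equation~(\ref{exact}) also fixes the non-linear terms. We take the hidden sector in its ground state, with $|\theta|<\pi$, and consider fields that vary slowly on the scale $\Lambda^{-1}\sim0.1$ mm. The gap then reduces $W_{\rm YM}$ to the vacuum energy, so that
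\begin{equation}\label{Gnl}
\Gamma=\int d^4x\sqrt{-g}\left[\frac{\mpl^2}{2}R+\re\tr\lambda D\psi-V(\sigma)\right],\qquad V(\sigma)=E(\kappa\sigma).
\end{equation}
Since $\psi$ does not fluctuate and $\lambda$ enters linearly, the field equations close on expectation values, with $\kappa\langle q\rangle=-V_\sigma\equiv-dV/d\sigma$. Using $\delta\sigma=-\frac13\re\tr\psi^{-1}\delta\psi$, they are
\begin{equation}\label{eom}
D\psi=0,\qquad (\nabla_\mu\lambda)\tau^\mu=\frac13V_\sigma\psi^{-1},\qquad G_{\mu\nu}=8\pi G\left(T_{\mu\nu}+T^{\rm DE}_{\mu\nu}\right).
\end{equation}
The standard variation of a Dirac action with respect to the tetrad gives
\begin{equation}\label{T}
T^{\rm DE}_{\mu\nu}=-X_{(\mu\nu)}-\Big(V+\frac13V_\sigma\Big)g_{\mu\nu},\qquad
X_{\mu\nu}=\frac12\re\tr\left[\lambda\tau_\mu\nabla_\nu\psi-(\nabla_\nu\lambda)\tau_\mu\psi\right],
\end{equation}
where we used $X^\mu{}_\mu=-V_\sigma/3$. The trace is $-4V-V_\sigma$, as the Weyl transformation of $\sigma$ requires.

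We solve these equations forward in time, starting from $\lambda=0$, so all Green's functions are retarded. Note that $T^{\rm DE}_{\mu\nu}$ contains no second derivatives of the metric. In the RR model it contains $G_{\mu\nu}\Box^{-2}R$, which is what makes Newton's constant vary.

\subsection{Background evolution}

In a flat FRW universe we take $\psi$ initially proportional to the identity in the comoving frame. Weyl covariance gives $\psi=(a/a_*)^{-3/2}$, where the initial data fix $a_*$. Then $\lambda$ is also a real multiple of the identity, and $X_{(ij)}=0$. The spatial components and the trace of eq.~(\ref{T}) give\footnote{Densities that are prescribed functions of $a$ are known in spinor cosmology, where they follow from $\bar\psi\psi\propto a^{-3}$ \cite{APG}.}
\begin{equation}\label{rho}
\sigma=\ln\frac{a}{a_*},\qquad \rho_{\rm DE}=E\Big(\kappa\ln\frac{a}{a_*}\Big),\qquad p_{\rm DE}=-V-\frac13V_\sigma .
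\end{equation}
The expansion scans the vacuum angle, and the dark energy is the YM vacuum energy at that angle. It is non-negative and at most of order $\Lambda^4$, so it is negligible at early times.

For $SU(3)$, the cumulant ratio measured in \cite{Ce} gives $E=\frac12\chi\theta^2[1-0.019(4)\theta^2+\dots]$. Keeping the first term, $V=3\mpl^2m^2\sigma^2$ and
\begin{equation}\label{Fried}
H^2=\frac{8\pi G}{3}(\rho_M+\rho_R)+m^2\ln^2\frac{a}{a_*},\qquad w_{\rm DE}=-1-\frac{2}{3\ln(a/a_*)} .
\end{equation}
The observed density requires $\chi^{1/4}\simeq2.7\,|\theta_0|^{-1/2}$ meV, where $\theta_0$ is the present angle. The constant $a_*$ is the counterpart of the initial value of $\Box^{-1}R$ in the RR and RT models. Eliminating it between the present values $w_0=w_{\rm DE}$ and $w_a=-dw_{\rm DE}/d\ln a$, we obtain the prediction
\begin{equation}\label{wa}
w_a=-\frac32(1+w_0)^2 .
\end{equation}
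For large $|\ln(a_0/a_*)|$ the evolution approaches that of $\Lambda$CDM.

\subsection{Perturbations and Lunar Laser Ranging}

In app.~\ref{app} we derive the complete linear perturbation equations of eq.~(\ref{Gnl}) with pressureless matter. They have three consequences.

First, tensor perturbations obey the same equation as in general relativity (GR). Gravitational waves travel at the speed of light with the standard damping. This distinguishes the theory from the RT model, where the damping is modified \cite{review}.

Second, the scalar and vector amplitudes $Y$ defined in the appendix satisfy
\begin{equation}\label{bound}
|Y(a)|\le(a/a_{\rm in})^{C}\,|Y(a_{\rm in})|
\end{equation}
for all initial data, with $C$ independent of the wavenumber. Growth rates are at most of order $H$, and there is no gradient instability.

Third, a non-relativistic source of comoving wavenumber $k\gg aH$ feels an effective Newton constant
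\begin{equation}\label{Geff}
\frac{G_{\rm eff}}{G}\simeq1+\frac{3V_\sigma-V_{\sigma\sigma}}{18\,\mpl^2}\,\frac{a^2}{k^2}
=1+\Big(\sigma-\frac13\Big)\frac{m^2a^2}{k^2},
\end{equation}
where the last form holds for the quadratic potential. At $\sigma=0$ this agrees with the known static solution of the linearized theory \cite{KM}. The derivation needs small potentials but not a small density contrast, so it applies in the solar system. At the Earth-Moon distance $d$ the correction is of order $(H_0d)^2\sim10^{-35}$. The LLR limit, $|\dot G/G|\lesssim10^{-3}H_0$ \cite{HM}, is satisfied without any screening.

\section{The RT model has no action}\label{sect:RT}

One might hope that another mechanism generates an effective action for the RT model. We now show that there is none. More precisely, no functional $\Gamma[g]$ with an expansion in translation-invariant vertices around flat space has the left-hand side of eq.~(\ref{RT}) as its variation.

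It is enough to consider $ds^2=-dt^2+e^{2\alpha(t)}d{\bf x}^2$. Set $U=-\Box^{-1}R$ and $(Ug_{\mu\nu})^{\rm T}=Ug_{\mu\nu}-\nabla_{(\mu}S_{\nu)}$, with $S^\mu=(S,{\bf 0})$. The mixed components of this tensor are $U-\dot S$ and $(U-\dot\alpha S)\delta^i_j$. The definition of $U$ and transversality give
\begin{equation}
\ddot U+3\dot\alpha\dot U=6\ddot\alpha+12\dot\alpha^2,\qquad \ddot S+3\dot\alpha\dot S-3\dot\alpha^2S=\dot U .
\end{equation}
Hence $U=6\alpha-6\partial_t^{-2}\dot\alpha^2+{\cal O}(\alpha^3)$ and $S=6\partial_t^{-1}\alpha+{\cal O}(\alpha^2)$. If $\Gamma$ existed, the variation of its non-local part with respect to $\alpha$ would be a constant times
\begin{equation}
\frac16e^{3\alpha}(U-\dot\alpha S)=\alpha+3\alpha^2-\partial_t^{-2}\dot\alpha^2-\dot\alpha\,\partial_t^{-1}\alpha+{\cal O}(\alpha^3).
\end{equation}
The cubic vertex, for frequencies with $\omega_1+\omega_2+\omega_3=0$, would then be proportional to
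\begin{equation}
{\cal V}(\omega_1;\omega_2,\omega_3)=6-\frac{2\omega_2\omega_3}{\omega_1^2}-\frac{\omega_2}{\omega_3}-\frac{\omega_3}{\omega_2}.
\end{equation}
A third functional derivative is symmetric in its arguments. However,
\begin{equation}
{\cal V}(-2\omega;\omega,\omega)=\frac72,\qquad {\cal V}(\omega;-2\omega,\omega)=\frac{25}{2},
\end{equation}
which is a contradiction.

All three momenta are off the light cone, where retarded, advanced and Feynman Green's functions coincide. The obstruction is therefore unrelated to the familiar one due to causality. It remains if one varies an action first and imposes retarded boundary conditions afterwards.

\section{Conclusions}\label{sect:concl}

We have derived the term $\LRR^4R\Box^{-2}R$ by dimensional transmutation in a local theory, assuming only standard properties of the YM vacuum. Equation~(\ref{main}) gives the whole flow conjectured in \cite{M15}, from logarithmic running to a double pole. It fixes the power, the sign and the coefficient. A single symmetry protects the scale, the position of the pole and the masslessness of the graviton.

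The same construction selects a non-linear completion, which is neither the RR nor the RT model. To our knowledge it is the first completion of eq.~(\ref{RR}) that both follows from an action and has a constant Newton coupling at short distances. Its signatures are eq.~(\ref{wa}) and the standard propagation of gravitational waves.

The result has limits. We have not shown that graviton loops alone generate the term, nor explained why $E(0)$ vanishes. The metric is treated semiclassically, except in the symmetry argument of sect.~\ref{sect:nat}. The spinor sector has the indefinite norm required by sect.~\ref{sect:nogo}, and the propagator has the ghost-like pole common to all theories with the quadratic action (\ref{RR}) \cite{FMM}. We therefore make no claim of unitarity once the metric is quantized. We have not proved that $\det\psi$ stays non-zero in arbitrary strong fields. Finally, a fit to cosmological data remains to be done, for which the appendix provides the dark energy equations.

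\appendix
\section{Linear perturbations around FRW}\label{app}

\subsection{The spinor equations and the energy-momentum tensor}

We set $a_*=1$. A prime denotes the derivative with respect to conformal time $\eta$, and $\cH=a'/a$. For the metric $ds^2=-\cN^2d\eta^2+\cA^2d{\bf x}^2$,
\begin{equation}
D=\frac1{\cN}\Big(\partial_\eta+\frac32\frac{\cA'}{\cA}\Big)+\frac{\tau^i}{\cA}\Big(\partial_i+\partial_i\ln\cA+\frac12\partial_i\ln\cN\Big).
\end{equation}
Define $P=\cA^{3/2}\psi$, $Q=\cA^{3/2}\lambda$ and $f=\cN/\cA$. We also include, to first order, a transverse shift $d{\bf x}\to d{\bf x}+\beta\,d\eta$, which adds advection and the usual spin-rotation coupling. The dark energy Lagrangian density becomes\footnote{As a strong-field example, take the Schwarzschild metric, with $\cN=(1-\xi)/(1+\xi)$, $\cA=(1+\xi)^2$ and $\xi=GM/(2|{\bf x}|)$. It admits the static solution $f^{1/2}P=1-\xi^2\,\tau\cdot\hat{\bf x}$. This has $\det\psi=1-GM/r_A$, with $r_A$ the areal radius, so $\sigma$ is finite outside and on the horizon.}
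\begin{equation}\label{LPQ}
\re\tr Q\Big[\partial_\eta-\beta^i\partial_i+\tau^i\Big(f\partial_i+\frac12\partial_if\Big)-\frac i4\tau\cdot\curl\beta\Big]P-\cN\cA^3V(\sigma),
\end{equation}
with $\sigma=\ln\cA-\frac13\ln|\det P|$. The background is $P=1$ and $Q=L(\eta)$, where $L'=F\equiv a^4V_\sigma/3$.

Following the sign conventions of \cite{M15}, we write $\cN=a(1-\Psi)$ and $\cA=a(1+\Phi)$. The general perturbation of the spinors is
\begin{equation}
P=1+u+\tau^i(\partial_iv+z_i),\qquad Q=LP^\dagger+r+\tau^i(\partial_is+y_i),
\end{equation}
with complex coefficients and transverse $z$, $y$. This parametrization is useful because $P^\dagger$ solves the homogeneous equation for $Q$. The difference $Q-LP^\dagger$ therefore has the source $\frac13\cN\cA^3V_\sigma P^{-1}-FP^\dagger$, and $L$ drops out.

The imaginary parts of $u,v,r,s$ are pseudoscalars. They obey free flat-space wave equations and decouple, so we take these four functions real. Then $\delta\sigma=\Phi-\frac23u$, and eq.~(\ref{LPQ}) gives
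\begin{align}
u'+\nabla^2v&=0, & r'+\nabla^2s&=F(3\delta\sigma-\Psi)+\tfrac13a^4V_{\sigma\sigma}\delta\sigma,\label{e1}\\
v'+u&=\tfrac12(\Phi+\Psi), & s'+r&=-2Fv,\label{e2}\\
z'+i\curl z&=\tfrac i4\curl\beta, & y'-i\curl y&=-2F\re z .\label{e3}
\end{align}

In $X_{(ab)}$ the spin connection appears multiplied by $\im\tr\lambda\tau^c\psi$. Both this quantity and its coefficient vanish on the background, so only ordinary derivatives contribute at first order. In the orthonormal frame, eqs.~(\ref{T}), (\ref{e2}) and (\ref{e3}) give
\begin{align}
T_{\rm DE}^{00}&=V+a^{-4}\nabla^2s,\nonumber\\
T_{\rm DE}^{0i}&=a^{-4}\Big[\partial_ir+\tfrac12(\curl\im y)_i\Big],\label{dT}\\
T_{\rm DE}^{ij}&=-\Big(V+\tfrac13V_\sigma\Big)\delta_{ij}+a^{-4}\Big[\partial_i\partial_js+\partial_{(i}\re y_{j)}\Big],\nonumber
\end{align}
where $V$ is evaluated at $\ln a+\delta\sigma$. As a check, eqs.~(\ref{e1})--(\ref{e3}) imply that this tensor is conserved.

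A transverse-traceless perturbation $h_{ij}$ leaves $P$ and $Q$ unchanged. Indeed, their backgrounds have no spatial gradients, and at first order the connection enters $D$ only through $\partial_jh_{ij}$ and $h_{ii}$. It produces no anisotropic stress, so the tensor equation is that of GR.

\subsection{The scalar sector}

Let $v_M$ be the velocity potential of pressureless matter and $\Delta$ its comoving density contrast. From now on $k=|{\bf k}|$. The Einstein and Euler equations are
\begin{align}
\Psi-\Phi&=8\pi Ga^{-2}s, \qquad\qquad v_M'+\cH v_M=\Psi,\\
\Phi'+\cH\Psi&=4\pi Ga^2\left(\rho_Mv_M+a^{-4}r\right),\\
k^2\Phi&=4\pi Ga^2\left[\rho_M\Delta+V_\sigma\delta\sigma-a^{-4}(k^2s+3\cH r)\right].\label{Poisson}
\end{align}
We introduce $x=\ln a$, $\hk=k/\cH$, $\zeta=d\ln H/dx$, and
\begin{equation}
\epsilon_1=\frac{V_\sigma}{6\mpl^2H^2},\qquad \epsilon_2=\frac{V_{\sigma\sigma}}{6\mpl^2H^2},\qquad
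Y=\Big(\Phi,\ \cH v_M,\ u-\Phi,\ kv,\ \frac{4\pi G\,r}{a^2\cH},\ \frac{4\pi G\,ks}{a^2\cH}\Big).
\end{equation}
Then $\Psi=Y_1+2Y_6/\hk$ and $\delta\sigma=(Y_1-2Y_3)/3$. Equation~(\ref{Poisson}) determines $\Delta$, and the remaining equations form the closed system
\begin{align}
\partial_xY_1&=-\Psi+\tfrac32\Omega_MY_2+Y_5,\nonumber\\
\partial_xY_2&=\zeta Y_2+\Psi,\nonumber\\
\partial_xY_3&=\hk Y_4-\partial_xY_1,\nonumber\\
\partial_xY_4&=-\hk Y_3+Y_6,\label{sys}\\
\partial_xY_5&=\hk Y_6-(3+\zeta)Y_5+(3\epsilon_1+\epsilon_2)\delta\sigma-\epsilon_1\Psi,\nonumber\\
\partial_xY_6&=-\hk Y_5-(3+\zeta)Y_6-2\epsilon_1Y_4 .\nonumber
\end{align}

The terms proportional to $\hk$ form an antisymmetric matrix, so they cancel in $\partial_x|Y|^2$. For $\hk\ge1$ all other coefficients are bounded independently of $k$. For $\hk\le1$ we replace $Y_4,Y_6$ by $Y_4/\hk,\,Y_6/\hk$. Since $\partial_x\ln\hk=-(1+\zeta)$, every coefficient is then bounded, and the two norms agree at $\hk=1$. In both regimes
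\begin{equation}
\partial_x|Y|^2\le2C|Y|^2,
\end{equation}
where $C$ depends only on the maxima of $|\zeta|$, $\Omega_M$, $|\epsilon_1|$ and $|\epsilon_2|$ over the interval considered. This proves eq.~(\ref{bound}) for scalars.

To find the response to a source that varies slowly compared with $k$, we solve the last four equations of (\ref{sys}) in powers of $1/\hk$, for given $\Phi$. We get $Y_4\simeq\partial_x\Phi/\hk$ and $Y_3,Y_5={\cal O}(\hk^{-2})$, so $\delta\sigma\simeq\Phi/3$. The fifth equation then gives $\hk Y_6\simeq-\epsilon_2\Phi/3$. Equation~(\ref{Poisson}) becomes
\begin{equation}
\hk^2\Psi=\tfrac32\Omega_M\Delta+3\epsilon_1\delta\sigma+\hk Y_6-3Y_5\simeq\tfrac32\Omega_M\Delta+\big(\epsilon_1-\tfrac13\epsilon_2\big)\Psi ,
\end{equation}
which is eq.~(\ref{Geff}). This step does not use the linearized fluid equations. The remaining solutions of these four equations are free waves of frequency $k$. They are not tied to the source, and their contribution to the potentials is suppressed by $1/\hk$.

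\subsection{The vector sector}

The vorticity of matter decays independently, as in GR, and we set it to zero. The Einstein constraint $\nabla^2\beta_i=16\pi Ga^2T^{0i}$ and eq.~(\ref{dT}) give $\curl\beta=-8\pi Ga^{-2}\im y$. With $\hat y=4\pi Gy/(a^2\cH)$, eq.~(\ref{e3}) becomes
\begin{equation}
\partial_xz=-\frac{i}{\cH}\curl z-\frac i2\im\hat y,\qquad
\partial_x\hat y=\frac{i}{\cH}\curl\hat y-(3+\zeta)\hat y-2\epsilon_1\re z .
\end{equation}
The operator $i\curl$ is anti-Hermitian, and the other coefficients do not depend on $k$. Equation~(\ref{bound}) therefore holds for $Y=(z,\hat y)$ as well.

\end{document}
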